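\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\M{\mathcal{M}}
\def\SM{\overline{\mathcal{M}}}
\def\O{\mathscr{O}}
\def\P{\mathbb{P}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}

\begin{document}
\title[Stable modular compactifications of $\M_{g,n}$]{A Short Proof of the Classification of Stable Modular Compactifications of $\M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

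\begin{abstract}
Smyth proved that the stable modular compactifications of $\M_{g,n}$ are indexed by combinatorial data called extremal assignments. We give a short proof of this theorem, over $\Spec\mathbb{Z}$ and in every genus. Both halves are read off from one correspondence between stable curves and smoothable curves, the closure of the graph of the identity in a Hilbert scheme. Properness of one projection shows that an extremal assignment defines an open condition. Zariski's connectedness theorem, applied to the other projection, shows that every stable modular compactification comes from an extremal assignment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\emph{Notation: We fix $g,n$ with $2g-2+n>0$. Curves are reduced, connected and proper over an algebraically closed field. Marked points may be singular and may coincide; we omit them from the notation, and morphisms of pointed curves respect them. The distinguished points of a curve are its singular and marked points, and those of its normalization are their preimages. For a union $Z$ of components of $C$, we write $Z^c$ for the union of the other components.}

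\subsection{Statement of main result}
Besides the Deligne--Mumford compactification $\SM_{g,n}$ \cite{DM,Knudsen}, the moduli space of smooth curves has compactifications by pseudostable curves \cite{Schubert} and by weighted stable curves \cite{Hassett03}. All the curves in these spaces are \emph{prestable}: there are at least three distinguished points on each rational component of the normalization. Smyth \cite{Smyth} determined all compactifications by prestable curves. His theorem is the starting point of later work such as \cite{MSAX,BB,HKS}; see \cite{FS} for a survey of the area. We know of no proof other than the original one, and the purpose of this paper is to give a simpler one. We begin by recalling Smyth's definitions.

Let $\U_{g,n}$ be the stack of all $n$-pointed curves of arithmetic genus $g$. Families are flat, proper and finitely presented, and their total spaces may be algebraic spaces. Let $\V_{g,n}\subset\U_{g,n}$ be the closure of $\M_{g,n}$; its points are the \emph{smoothable} curves. We give $\V_{g,n}$ the reduced structure, a choice which affects neither openness nor properness.

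\begin{definition}
A \emph{stable modular compactification} of $\M_{g,n}$ is a non-empty open substack $\X\subset\V_{g,n}$ which is proper over $\Spec\mathbb{Z}$ and whose geometric points are prestable curves.
\end{definition}

We write $G(D)$ for the dual graph of a stable curve $D$, with its genera and markings, and identify sets of vertices of $G(D)$ with unions of components of $D$. A one-parameter family of stable curves gives a \emph{specialization} $G\leadsto G'$ from the graph of its geometric generic fiber to that of its special fiber. The \emph{limit} of a vertex of $G$ is the set of vertices of $G'$ into which the corresponding component breaks.

\begin{definition}[Extremal assignment]\label{D:Assignment}
An \emph{extremal assignment} $\Z$ selects a set of vertices $\Z(G)$ in each dual graph $G$ of an $n$-pointed stable curve of genus $g$, subject to the following axioms.
\begin{enumerate}
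\item $\Z(G)$ omits at least one vertex of $G$.
\item $\Z$ is compatible with isomorphisms of dual graphs. In particular, $\Aut(G)$ preserves $\Z(G)$.
\item Under a specialization $G\leadsto G'$, a vertex lies in $\Z(G)$ if and only if its limit is contained in $\Z(G')$.
\end{enumerate}
For a stable curve $D$, we write $\Z(D)\subset D$ for the subcurve $\Z(G(D))$.
\end{definition}

For a point $z$ of a curve, let $m(z)$ be the number of branches and $\delta(z)$ the $\delta$-invariant, and put $g(z):=\delta(z)-m(z)+1$. For a morphism of curves $\phi$, let $\Exc(\phi)$ be the union of the components on which $\phi$ is constant.

\begin{definition}[$\Z$-stability]\label{D:Zstable}
A \emph{contraction} is a morphism of $n$-pointed curves $\phi:D\to C$, with $D$ stable, such that
\begin{enumerate}
\item the fibers of $\phi$ are non-empty and connected;
\item $\phi$ restricts to an isomorphism from $D\setminus\Exc(\phi)$ to its image;
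\item each connected component $Z$ of $\Exc(\phi)$ maps to a point $z$ with $g(z)=p_a(Z)$ and $m(z)=|Z\cap Z^c|$.
\end{enumerate}
A smoothable curve $C$ is \emph{$\Z$-stable} if some contraction $\phi:D\to C$ has $\Exc(\phi)=\Z(D)$. The locus of $\Z$-stable curves is denoted $\SM_{g,n}(\Z)\subset\V_{g,n}$.
\end{definition}

\begin{theorem}[{Smyth \cite[Theorem 1.9]{Smyth}}]\label{T:Main}
\hfill
\begin{enumerate}
\item For every extremal assignment $\Z$, the locus $\SM_{g,n}(\Z)$ is a stable modular compactification of $\M_{g,n}$.
\item Every stable modular compactification of $\M_{g,n}$ is of this form.
\end{enumerate}
\end{theorem}

The two parts are proved as Theorems \ref{T:Construction} and \ref{T:Classification}.

\subsection{Outline of proof}
Send a smooth curve $C$ to the diagonal in $C\times C$, and close up in the Hilbert scheme of subschemes of $D\times C$, where $D$ is stable and $C$ is smoothable. This gives a correspondence
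\[
\xymatrix{
&\W\ar[dl]_{p}\ar[dr]^{q}&\\
\SM_{g,n}&&\V_{g,n}
}
\]
in which $q$ is proper and $p$ is birational. In Section \ref{S:Preliminaries}, we show that a point of $\W$ over a prestable curve is the graph of a contraction. This is a statement about surfaces, and it follows from elimination of indeterminacy. We then pull back along the gluing map $\SM_G\to\SM_{g,n}$ of a dual graph $G$. Over $\SM_G$, the stable curve splits into flat pieces indexed by the vertices of $G$, so the set $e_G$ of contracted pieces is locally constant.

Both parts of the theorem come from this function. In Section \ref{S:Construction}, the failure of $\Z$-stability is detected by the closed sets $\{e_G\neq\Z(G)\}$, which gives openness. Properness then follows from the valuative criterion. In Section \ref{S:Classification}, we start from a compactification $\X$. By Zariski's theorem, $q^{-1}(\X)\to\SM_{g,n}$ has connected fibers, so its pull-back to $\SM_G$ is connected. Thus $e_G$ is constant there, and its value is the required set $\Z(G)$.

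Let us compare this with \cite{Smyth}. (Our references are to the arXiv version of February 2009.) There, families of prestable curves are dominated by stable curves using de Jong's alterations and Raynaud--Gruson flattening, contractions come from Artin's criterion, and openness is split into constructibility and stability under generization. The classification takes place on a generically finite cover of $\SM_{g,n}$. The fibers of this cover may be disconnected, and most of \cite[\S4]{Smyth} is spent comparing their components and proving $\Aut(G)$-invariance. None of these steps is needed here.

From \cite{Smyth} we keep the idea of reading $\Z$ off exceptional loci, the genus computation in Lemma \ref{L:Contract}(2), the statement of Lemma \ref{L:Independence}, and the check of the valuative criterion. All of these are proved below. The proof of Lemma \ref{L:Contract}(1) follows \cite[\S6.7]{BLR}, and that of Lemma \ref{L:Bounded} is the duality argument of \cite{CFHR}. Taking a closure in a Hilbert scheme is a standard device. Relatives of $\W$ appear in Hassett's study of stable limits \cite{Hassett00}, and in the use of stable maps by Abramovich and Oort \cite{AO}.

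\subsection{Notation and standard facts}
Throughout, $\Delta$ is the spectrum of a \emph{complete} discrete valuation ring with algebraically closed residue field, with uniformizer $t$, generic point $\eta$ and closed point $0$. Families are written in script, and $C_0$ is the special fiber of $\C\to\Delta$. We use the following general facts, and no result of \cite{Smyth}.

\begin{itemize}
\item[(F1)] $\U_{g,n}$ is an algebraic stack, locally of finite type over $\mathbb{Z}$, whose diagonal is separated and of finite type. A family of curves is projective \'etale-locally on its base \cite[Moduli of Curves]{Stacks}.

\item[(F2)] $\SM_{g,n}$ is a smooth proper Deligne--Mumford stack over $\mathbb{Z}$ with geometrically irreducible fibers. The nodes of a stable curve can be smoothed independently \cite{DM,Knudsen}.

\item[(F3)] The Hilbert functor of a projective scheme over a noetherian base is a disjoint union of projective schemes \cite{FGA}. The locus in the base over which a morphism of proper flat families is an isomorphism is open \cite[III, 4.6.7]{EGA}.

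\item[(F4)] A stable curve over $\Delta$ with smooth generic fiber has a projective resolution with nodal special fiber, which replaces certain nodes by chains of smooth rational curves. A rational map from a regular projective flat curve over $\Delta$ to a projective $\Delta$-scheme becomes a morphism after finitely many blow-ups of closed points \cite[10.3.25, 9.2.7]{Liu}.

\item[(F5)] (Valuative criterion.) Let $\Y^\circ$ be a dense open substack of a noetherian algebraic stack $\Y$. Every point of $\Y$ is the image of $0$ under some map $\Delta\to\Y$ sending $\eta$ into $\Y^\circ$. A separated finite-type morphism $\Y\to\Y'$ of noetherian algebraic stacks is proper if, for every map $\Delta\to\Y'$, every lift $\eta\to\Y^\circ$ extends to a lift $\Delta\to\Y$ after a finite base change \cite[II, 7.1.9]{EGA}, \cite[Chapter 7]{LMB}, \cite[Tag 0CQM]{Stacks}.

\item[(F6)] (Zariski's connectedness theorem.) If $f:\Y\to\Y'$ is a proper morphism of noetherian algebraic stacks, then $f_*\O_{\Y}$ is coherent. If $f_*\O_{\Y}=\O_{\Y'}$, the geometric fibers of $f$ are non-empty and connected \cite[III, \S4.3]{EGA}, \cite[\S\S10--11]{Olsson}.
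\end{itemize}

\section{Preliminaries on contractions}\label{S:Preliminaries}
\subsection{One-parameter families}
Fix a smooth $n$-pointed curve $X\in\M_{g,n}(\eta)$. A \emph{model} of $X$ is a normal, flat, projective $\Delta$-scheme with generic fiber $X$. The marked points extend to sections of any model. We call a model \emph{reduced} if its special fiber is reduced.

The reduced models are exactly the families of curves over $\Delta$ extending $X$. Indeed, such a family is projective by (F1), as $\Delta$ is strictly henselian, and it is normal because it is Cohen--Macaulay and regular in codimension one. Conversely, the special fiber of a model is connected by (F6).

A \emph{morphism of models} $f:\Y\to\Y'$ is a morphism extending the identity of $X$, and we write $\Exc(f)\subset Y_0$ for the union of the components which it maps to points. By normality, $f_*\O_{\Y}=\O_{\Y'}$. This has two familiar consequences.
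\begin{itemize}
\item[(M1)] $f$ is surjective with connected fibers, and is an isomorphism over the complement of the finite set $f(\Exc(f))$.
\item[(M2)] A morphism of models $h:\Y\to\Y''$ with $\Exc(f)\subset\Exc(h)$ factors through $f$.
\end{itemize}
The first is Zariski's main theorem. The second holds because $h$ is constant on the fibers of the closed surjection $f$, and $f_*\O_{\Y}=\O_{\Y'}$.

\begin{lemma}[The stable model dominates prestable models]\label{L:Dominate}
Let $\D$ and $\C$ be reduced models of $X$, with $D_0$ stable and $C_0$ prestable. Then there is a morphism of models $\D\to\C$.
\end{lemma}
\begin{proof}
Let $h:\Y\to\C$ be a morphism of models, and let $E\simeq\P^1$ be a component of $Y_0$. We first observe:
\begin{itemize}
\item[($\dagger$)] If $Y_0$ is smooth and unmarked at all but at most two points of $E$, then $E\subset\Exc(h)$.
\end{itemize}
Otherwise these smooth unmarked points lie outside $\Exc(h)$, so by (M1) they map isomorphically to smooth unmarked points of $C_0$. Then $E$ is the normalization of $h(E)$ and has at most two distinguished points, although $C_0$ is prestable.

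Let $\Y^0\to\D$ be the resolution in (F4). Choose a sequence of blow-ups of closed points $\Y^r\to\dots\to\Y^0$ such that there is a morphism of models $h:\Y^r\to\C$, with $r$ minimal. Suppose that $r>0$, and let $E$ be the last exceptional curve, lying over $y\in\Y^{r-1}$. By minimality and (M2), $E\not\subset\Exc(h)$. Thus $h$ is an isomorphism at the generic point of $E$, and since $C_0$ is reduced, $t$ vanishes to order one along $E$. This says that $t\notin\mathfrak{m}_y^2$, i.e.\ that $Y^{r-1}_0$ is smooth at $y$. Hence $E$ contains exactly one singular point of $Y^r_0$. It contains at most one marked point, since the sections are disjoint on $\D$ and therefore on $\Y^{r-1}$. This contradicts ($\dagger$).

So $r=0$. By ($\dagger$), $h$ contracts the exceptional chains of $\Y^0\to\D$, and by (M2) it descends to $\D$.
\end{proof}

\begin{lemma}[Contracting subcurves]\label{L:Contract}
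Let $\D$ be a model of $X$ with $D_0$ stable.
\begin{enumerate}
\item For every union of components $Z\subsetneq D_0$, there is a morphism $\phi:\D\to\C$ to a reduced model with $\Exc(\phi)=Z$.
\item For every morphism $\phi:\D\to\C$ to a reduced model, $\phi_0:D_0\to C_0$ is a contraction.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On each component of $Z^c$, choose a smooth point of $D_0$ and lift it to a section by Hensel's lemma. Let $S$ be the sum of these sections, a Cartier divisor which is finite over $\Delta$. The sequences
\[
0\to\O((m-1)S)\to\O(mS)\to\O(mS)|_S\to0
\]
give surjections $H^1(\O((m-1)S))\to H^1(\O(mS))$. These are bijective for $m\gg0$, because $H^1(\O_{\D})$ is a noetherian module. For such $m$, every section of $\O(mS)|_S$ lifts to $\D$, so $\O(mS)$ is globally generated.

Let $\phi:\D\to\C$ be the Stein factorization of the resulting map to projective space. Since $S$ is ample on $X$, $\C$ is a model. The contracted components are those which miss $S$, so $\Exc(\phi)=Z$. The fiber $C_0$ is generically reduced by (M1), and it has no embedded points since $\C$ is normal. Hence it is reduced.

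(2) Conditions (1) and (2) of Definition \ref{D:Zstable} follow from (M1). Let $Z$ be a connected component of $\Exc(\phi)$, with image $z$. By (M2), $\phi$ factors through the model obtained by contracting $Z$ alone, and by (M1) that model is isomorphic to $\C$ near $z$. So we may assume that $\Exc(\phi)=Z$. Then $Z^c\to C_0$ is the normalization of $C_0$ at $z$. Thus $m(z)=|Z\cap Z^c|$, and
\[
\chi(\O_{C_0})=\chi(\O_{Z^c})-\delta(z),\qquad
\chi(\O_{D_0})=\chi(\O_{Z^c})+1-p_a(Z)-m(z).
\]
Both equal $1-g$ by flatness, so $g(z)=p_a(Z)$.
\end{proof}

\subsection{Dual graphs and $\Z$-stability}
An \emph{edge contraction} $c:G'\to G$ collapses a possibly empty set of edges of $G'$ and identifies the result with $G$. Here vertices are labeled by geometric genus, and a vertex of $G$ receives the arithmetic genus and the markings of the subgraph collapsed to it. We write $c^{-1}(v)$ for the set of vertices over $v$.

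A specialization $G\leadsto G'$ gives an edge contraction $c:G'\to G$, collapsing the nodes which are smoothed, and the limit of $v$ is $c^{-1}(v)$. By (F2), every edge contraction arises in this way. Since isomorphisms are edge contractions, axioms 2 and 3 of Definition \ref{D:Assignment} together say:
\begin{equation}\tag{$*$}\label{E:Axiom}
\Z(G)=\{v\in G\mid c^{-1}(v)\subset\Z(G')\}\quad\text{for every edge contraction }c:G'\to G.
\end{equation}

\begin{lemma}\label{L:Independence}
Let $\phi:D\to C$ be a contraction.
\begin{enumerate}
\item $C$ is prestable.
\item If $C$ is $\Z$-stable for an extremal assignment $\Z$, then $\Exc(\phi)=\Z(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l(z)$ be the number of marked points at $z\in C$, and put
\[
\Sigma:=\{z\in C\mid 2g(z)-2+m(z)+l(z)>0\}.
\]
Stability of $D$ gives $\phi(\Exc(\phi))\subset\Sigma$. Any other point of $C$ is an unmarked node or a smooth point with $l\leq1$, so $\phi(\Exc(\phi))=\Sigma$. It follows that $\Exc(\phi)^c$ is the normalization of $C$ along $\Sigma$. It also follows that $\phi$ sends distinguished points to distinguished points, and (1) follows from the stability of $D$.

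For (2), let $c:G(D)\to G$ collapse all edges with both ends in $\Exc(\phi)$. The graph $G$ can be described in terms of $C$ alone; it is a variant of the combinatorial type of \cite{BGS}. Its vertices are the components of $C$, with their geometric genera, and the points $z\in\Sigma$, with genus $g(z)$. Its edges are the nodes of $C$ outside $\Sigma$ and the branches of $C$ at points of $\Sigma$. A marking at $z\in\Sigma$ is attached to the vertex $z$, and any other marking to the component which carries it.

The vertices in $\Sigma$ have as preimages the connected components of $\Exc(\phi)$, and every other vertex has as preimage a single component of $\Exc(\phi)^c$. So by \eqref{E:Axiom},
\[
\Z(D)=\Exc(\phi)\iff\Z(G)=\Sigma.
\]
The right side does not involve $\phi$. Hence the left side holds for all contractions onto $C$ as soon as it holds for one.
\end{proof}

\subsection{The correspondence $\W$}
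Let $\HH\to\SM_{g,n}\times\V_{g,n}$ be the relative Hilbert functor of the product of the two universal curves. A $T$-point of $\HH$ is a triple $(\D,\C,\Gamma)$, where $\D\in\SM_{g,n}(T)$, $\C\in\V_{g,n}(T)$, and $\Gamma\subset\D\times_T\C$ is closed, and flat and finitely presented over $T$. By (F1) and (F3), $\HH$ is a disjoint union of projective schemes smooth-locally on $\SM_{g,n}\times\V_{g,n}$. In particular, it is an algebraic stack, locally of finite type over $\mathbb{Z}$.

Let $\HH^\circ\subset\HH$ be the open substack where $\Gamma\to\D$ is an isomorphism, so that $\Gamma$ is the graph of a morphism $\phi:\D\to\C$. On $\HH^\circ$, it is an open condition that $\D$ be smooth and $\phi$ an isomorphism, and a closed condition that $\phi$ respect the markings. These conditions cut out a locally closed substack isomorphic to $\M_{g,n}$.

\begin{definition}
Let $\W$ be the closure of $\M_{g,n}$ in $\HH$, with the reduced structure. Put $\W^\circ:=\W\cap\HH^\circ$, and let $p:\W\to\SM_{g,n}$ and $q:\W\to\V_{g,n}$ be the projections.
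\end{definition}

Thus $\M_{g,n}$ is a dense open substack of $\W$, on which $p$ and $q$ are the usual inclusions. We write points of $\W^\circ$ as $(D,C,\phi)$.

\begin{proposition}\label{P:W}
\hfill
\begin{enumerate}
\item $q$ is proper and surjective.
\item For each geometric point $(D,C,\phi)$ of $\W^\circ$, the map $\phi$ is a contraction.
\item Each geometric point $(D,C,\Gamma)$ of $\W$ with $C$ prestable lies in $\W^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $T\to\SM_{g,n}\times\V_{g,n}$ be a smooth affine chart over which both curves are projective. The pull-back of $\M_{g,n}$ to $T$ is quasi-compact by (F1), so it meets only finitely many of the projective pieces of $\HH_T$. Its closure is $\W_T$, which is therefore projective over $T$. Hence $(p,q)$ is proper, and so is $q$, since $\SM_{g,n}$ is proper. The image of $q$ is closed and contains $\M_{g,n}$. This proves (1).

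Statements (2) and (3) are unaffected by extension of the algebraically closed ground field. By (F5), we may assume that the given point is the special point of a map $\Delta\to\W$ sending $\eta$ into $\M_{g,n}$. This map gives two reduced models $\D$ and $\C$ of one smooth curve, with $D_0$ stable, and a subscheme $\Gamma\subset\D\times_\Delta\C$. By flatness, $\Gamma$ is the closure of the diagonal of the generic fiber.

If $0$ maps into $\W^\circ$, then so does $\Delta$. Thus $\Gamma$ is the graph of a morphism of models, and Lemma \ref{L:Contract}(2) gives (2). If $C_0$ is prestable, Lemma \ref{L:Dominate} provides a morphism of models $\D\to\C$. Its graph is also the closure of the diagonal, so it equals $\Gamma$. This gives (3).
\end{proof}

For a dual graph $G$, let $\SM_G:=\prod_{v\in G}\SM_{g(v),n(v)}$, where $g(v)$ is the genus of $v$ and $n(v)$ counts the half-edges and markings at $v$. By (F2), $\SM_G$ is connected and the gluing map $\SM_G\to\SM_{g,n}$ is proper. Put
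\[
\W_G:=\W^\circ\times_{\SM_{g,n}}\SM_G.
\]
A geometric point $w'$ of $\W_G$ is a point $w=(D,C,\phi)$ of $\W^\circ$, together with a presentation of $D$ as glued from stable curves $D_v$, $v\in G$. The presentation determines an edge contraction $c:G(D)\to G$. For fixed $w$, every edge contraction $G(D)\to G$ occurs, as one sees by cutting $D$ at the nodes which are not collapsed. Define
\[
e_G(w'):=\{v\in G\mid \phi\text{ is constant on }D_v\}=\{v\in G\mid c^{-1}(v)\subset\Exc(\phi)\}.
\]

\begin{lemma}\label{L:Constant}
The function $e_G$ is locally constant on $\W_G$.
\end{lemma}
\begin{proof}
The curves $D_v$ form a flat proper family $\D_v\to\W_G$, with a morphism $\D_v\to\D\to\C$. Smooth-locally on $\W_G$, choose a relatively ample line bundle on $\C$. The degree of its pull-back to $D_v$ is locally constant, and it vanishes exactly when $\phi$ is constant on $D_v$.
\end{proof}

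\section{Construction of $\SM_{g,n}(\Z)$}\label{S:Construction}
Let $\Z$ be an extremal assignment.

\begin{theorem}\label{T:Construction}
The $\Z$-stable curves form a stable modular compactification of $\M_{g,n}$.
\end{theorem}

Smooth curves are $\Z$-stable by axiom 1, and $\Z$-stable curves are prestable by Lemma \ref{L:Independence}(1). It remains to prove openness and properness.

\subsection{Openness}
Put
\[
\W(\Z):=\{(D,C,\phi)\in\W^\circ\mid\Exc(\phi)=\Z(D)\}.
\]

\begin{proposition}\label{P:Open}
We have $q^{-1}(\SM_{g,n}(\Z))=\W(\Z)$, and $\SM_{g,n}(\Z)$ is open in $\V_{g,n}$.
\end{proposition}
\begin{proof}
Let $w=(D,C,\Gamma)$ be a geometric point of $\W$. If $w\in\W(\Z)$, then $C$ is $\Z$-stable by Proposition \ref{P:W}(2). Conversely, if $C$ is $\Z$-stable, then it is prestable, so $\Gamma$ is the graph of a contraction by Proposition \ref{P:W}(3) and (2). Lemma \ref{L:Independence}(2) then gives $w\in\W(\Z)$. This proves the first assertion.

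We claim that
\[
\W^\circ\setminus\W(\Z)=\bigcup_G\ \text{image of }\{w'\in\W_G\mid e_G(w')\neq\Z(G)\}.
\]
Indeed, if $w'\in\W_G$ lies over $\W(\Z)$, then $e_G(w')=\Z(G)$ by \eqref{E:Axiom}. If $(D,C,\phi)\notin\W(\Z)$, take $G=G(D)$ and $c=\mathrm{id}$ to obtain a point $w'$ over it with $e_G(w')=\Exc(\phi)\neq\Z(G)$.

There are finitely many $G$ up to isomorphism, and each image is closed, by Lemma \ref{L:Constant} and the properness of $\W_G\to\W^\circ$. So $\W(\Z)$ is open in $\W^\circ$, hence in $\W$. As $q$ is proper and surjective, $\V_{g,n}\setminus\SM_{g,n}(\Z)=q(\W\setminus\W(\Z))$ is closed.
\end{proof}

\subsection{Properness}

\begin{lemma}[Boundedness]\label{L:Bounded}
$\SM_{g,n}(\Z)$ is of finite type over $\mathbb{Z}$.
\end{lemma}
\begin{proof}
Let $C$ be $\Z$-stable. As the image of a stable curve, it has at most $2g-2+n$ components. Let $L=\O_C(S)$, where $S$ consists of $2g+2$ smooth points on each component. Then $d:=\deg L$ is bounded in terms of $g$ and $n$, and $h^0(L)\leq d+1$.

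We claim that $L$ is very ample. If not, then $H^1(I\otimes L)\neq0$ for the ideal $I$ of some subscheme of length two, and duality gives a non-zero map $I\otimes L\to\omega_C$. Let $B$ be the union of the components on which this map is generically non-zero. Since $\omega_C$ is torsion-free, $B$ is non-empty and the image of the map is isomorphic to the image of $I\otimes L$ in $L|_B$. The latter has colength at most two. Using $h^1(\O_B)\leq h^1(\O_C)=g$, we get the contradiction
\[
g=h^0(\omega_C)\geq\deg L|_B+\chi(\O_B)-2\geq(2g+2)+(1-g)-2=g+1.
\]

So $C$ embeds in $\P^d$ with degree $d$. In each of the finitely many Hilbert schemes concerned, take the open locus of reduced connected curves, and form the $n$-th fiber power of the universal family over it. We obtain a noetherian scheme whose image in $\U_{g,n}$ contains $\SM_{g,n}(\Z)$. Hence $\SM_{g,n}(\Z)$ is quasi-compact.
\end{proof}

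\begin{proposition}
$\SM_{g,n}(\Z)$ is proper over $\mathbb{Z}$.
\end{proposition}
\begin{proof}
We apply (F5), with the dense open substack $\M_{g,n}$, first to the diagonal of $\SM_{g,n}(\Z)$ and then to its structure morphism. We must show that, up to finite base change, each $X\in\M_{g,n}(\eta)$ has exactly one reduced model with $\Z$-stable special fiber. By (F2), we may assume that $X$ has a model $\D$ with $D_0$ stable.

Let $\C$ be a reduced model with $C_0$ $\Z$-stable. Lemma \ref{L:Dominate} gives a morphism $\phi:\D\to\C$, and $\Exc(\phi)=\Z(D_0)$ by Lemmas \ref{L:Contract}(2) and \ref{L:Independence}(2). By (M2), any two such $\C$ are isomorphic as models.

For existence, note that $\Z(D_0)\neq D_0$ by axiom 1. Lemma \ref{L:Contract} gives a reduced model $\C$ and a contraction $D_0\to C_0$ with exceptional locus $\Z(D_0)$. Since $C_0$ is smoothable, it is $\Z$-stable.
\end{proof}

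This completes the proof of Theorem \ref{T:Construction}.

\section{Classification of stable modular compactifications}\label{S:Classification}

\begin{theorem}\label{T:Classification}
Every stable modular compactification $\X\subset\V_{g,n}$ equals $\SM_{g,n}(\Z)$ for some extremal assignment $\Z$.
\end{theorem}

Put $\Y:=q^{-1}(\X)$. By Proposition \ref{P:W}(3), this is an open substack of $\W^\circ$. For each dual graph $G$, put $\Y_G:=\Y\times_{\SM_{g,n}}\SM_G\subset\W_G$.

\begin{lemma}\label{L:Connected}
The map $p:\Y\to\SM_{g,n}$ is surjective, and each $\Y_G$ is non-empty and connected.
\end{lemma}
\begin{proof}
Since $q$ and $\X$ are proper, $\Y$ is proper over $\mathbb{Z}$, and hence over $\SM_{g,n}$. Moreover, $\Y$ is reduced, and $p$ is an open immersion on its dense open substack $\X\cap\M_{g,n}$. So if $\Spec A\to\SM_{g,n}$ is a connected \'etale chart, then $H^0(\Y_A,\O)$ is a finite $A$-algebra contained in the fraction field of the normal domain $A$. Thus $p_*\O_{\Y}=\O_{\SM_{g,n}}$.

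By (F6), the geometric fibers of $\Y\to\SM_{g,n}$ are non-empty and connected. Therefore $\Y_G\to\SM_G$ is a closed surjection with connected fibers. As $\SM_G$ is connected, so is $\Y_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Classification}]
By Lemmas \ref{L:Constant} and \ref{L:Connected}, $e_G$ is constant on $\Y_G$. Define $\Z(G)$ to be its value. Then, for every geometric point $(D,C,\phi)$ of $\Y$ and every edge contraction $c:G(D)\to G$,
\begin{equation}\label{E:Value}
\Z(G)=\{v\in G\mid c^{-1}(v)\subset\Exc(\phi)\}.
\end{equation}
Taking $c$ to be the identity gives
\begin{equation}\label{E:Exc}
\Z(G(D))=\Exc(\phi).
\end{equation}
Every stable curve $D$ occurs in some point of $\Y$, by Lemma \ref{L:Connected}. Substituting \eqref{E:Exc} into \eqref{E:Value} therefore gives \eqref{E:Axiom}, that is, axioms 2 and 3. Axiom 1 follows from \eqref{E:Exc}, because the contraction $\phi$ is surjective. So $\Z$ is an extremal assignment.

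Equation \eqref{E:Exc} says that $\Y\subset\W(\Z)$, so $\X=q(\Y)\subset\SM_{g,n}(\Z)$ by Proposition \ref{P:Open}. This inclusion is open. It is also closed, since $\X$ is proper and $\SM_{g,n}(\Z)$ is separated. Finally, $\SM_{g,n}(\Z)$ is irreducible, being open in $\V_{g,n}$. Hence $\X=\SM_{g,n}(\Z)$.
\end{proof}

\begin{remark}
The proof of axiom 2 above does not require automorphisms of $G$ to come from automorphisms of a curve, as the argument for \cite[Proposition 4.3(b)]{Smyth} does in the version cited. They need not do so. On a rational curve with five elliptic tails, no automorphism exchanges two tails and preserves each of the other three.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AO} D. Abramovich and F. Oort, \emph{Alterations and resolution of singularities}, in Resolution of Singularities (Obergurgl, 1997), Progr. Math. 181, Birkh\"auser, 2000.

\bibitem{BB} V. Blankers and S. Bozlee, \emph{On compactifications of $\M_{g,n}$ with colliding markings}, arXiv:2208.09745.

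\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{BGS} S. Bozlee, C. Guevara and D. I. Smyth, \emph{A stratification of moduli of arbitrarily singular curves}, preprint.

\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{FS} M. Fedorchuk and D. I. Smyth, \emph{Alternate compactifications of moduli spaces of curves}, arXiv:1012.0329.

\bibitem{FGA} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, exp. 221, 1960/61.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II, III, Publ. Math. IH\'ES 8, 11 (1961).

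\bibitem{HKS} C. Han, J. L. Kass and M. Satriano, \emph{Extending the Torelli map to alternative compactifications of the moduli space of curves}, arXiv:2405.05199.

\bibitem{Hassett00} B. Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. 520 (2000), 169--194.

\bibitem{Hassett03} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003), 316--352.

\bibitem{Knudsen} F. Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983), 161--199.

\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Liu} Q. Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

\bibitem{MSAX} H.-B. Moon, C. Summers, J. von Albade and R. Xie, \emph{Birational contractions of $\overline{M}_{0,n}$ and combinatorics of extremal assignments}, arXiv:1508.03915.

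\bibitem{Olsson} M. Olsson, \emph{Sheaves on Artin stacks}, J. Reine Angew. Math. 603 (2007), 55--112.

\bibitem{Schubert} D. Schubert, \emph{A new compactification of the moduli space of curves}, Compositio Math. 78 (1991), 297--313.

\bibitem{Smyth} D. I. Smyth, \emph{Towards a classification of modular compactifications of $\M_{g,n}$}, Invent. Math. 192 (2013), 459--503; arXiv:0902.3690.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
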